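\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\G{{\rm G}}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Restricted approximation by shearing]{An elementary approach to restricted
Diophantine approximation on split groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorodnik and Kadyrov showed that on a split simply connected simple group the almost prime
rational points of denominator exactly $n$ approximate every real point to within a negative power of $n$.
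We prove this theorem by a direct construction with unipotent matrices,
which needs neither a spectral gap nor a count of lattice points.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns rational approximations whose denominator is given in advance and whose
numerator has few prime factors. On an algebraic group the first requirement is already a serious one.
For ${\rm SL}_N$, it asks for a primitive integral matrix of determinant $n^N$
that points almost in a given direction.

Problems of this kind are usually treated through equidistribution. The equidistribution of Hecke points was
proved by spectral methods in \cite{cou} and by the theory of unipotent flows in \cite{eo}.
Bounds on the automorphic spectrum also give rates of Diophantine approximation \cite{ggn} and,
together with a sieve, almost prime integral points \cite{ns}.
Gorodnik and Kadyrov \cite{gk} obtained all three features at once: a rate, an exact denominator,
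and an almost prime numerator.

To state their theorem, let $\G\subset{\rm GL}_N$ be a simply connected semisimple group over $\Q$
that is $\Q$-split and $\Q$-simple, and let $d$ be a right invariant Riemannian metric on $\G(\R)$.
For $z\in\G(\Q)$, write $\den(z)$ for the least positive integer $v$ with $vz\in\Mat_N(\Z)$.
The values taken by $\den$ on $\G(\Q)$ are called \emph{admissible}.
Let $f_1,\ldots,f_t$ be integral polynomials in the matrix entries, none of which vanishes identically on $\G$.
An element of $\Z[1/n]$ is \emph{$r$-prime} if it is a unit times at most $r$ primes of this ring,
and a point $z\in\G(\Z[1/n])$ is \emph{$r$-prime} if $f_1(z)\cdots f_t(z)$ is.

We give a new proof of the following result, which is \cite[Th.~1.2]{gk}.

\begin{thm}\label{thm:main}
There are explicit $\alpha>0$ and $r\in\N$, depending only on $\G\subset{\rm GL}_N$ and $f_1,\ldots,f_t$,
with the following property. If $x\in\G(\R)$ and $n\ge n_0(x)$ is admissible,
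then some $r$-prime point $z\in\G(\Q)$ satisfies
$$
d(x,z)\le n^{-\alpha}\quad\hbox{and}\quad\den(z)=n.
$$
A single value of $n_0(x)$ serves for all $x$ in a bounded subset of $\G(\R)$.
\end{thm}

\begin{remark}
In \cite{gk} the $f_i$ are also assumed to be distinct and absolutely irreducible, which we do not need.
Formulas for our $\alpha$ and $r$ appear in Theorem \ref{thm:explicit}. They are numerically much weaker than
the values in \cite[Th.~6.1]{gk}, which are expressed through the automorphic spectrum.
We do not treat the variant \cite[Th.~1.4]{gk} for non-split groups.
\end{remark}

The argument of \cite{gk} rests on Clozel's theorem on property $(\tau)$. It goes on through
harmonic analysis on $p$-adic groups, uniform volume estimates, lattice point counting
in congruence classes, and the Lang--Weil bound. None of these is used here. We need only
the basic structure of Chevalley groups, strong approximation, and the fundamental lemma of the sieve,
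which we apply to ordinary polynomials.

Elementary approximation by integral matrices of given determinant goes back to Tijdeman \cite{ti}.
The result closest in spirit to ours is due to Gao \cite[Th.~3]{gao}. He uses row and column operations to
approximate points of ${\rm SL}_N(\R)$, at a power rate, by rescaled integral matrices with Smith form
${\rm diag}(1,\ldots,1,n,\ldots,n)$, with no condition on prime factors.
Several of our devices are borrowed. Shearing a small displacement by a unipotent element is the
polynomial divergence used by Margulis and Ratner (see \cite{dm}).
Deducing density of an invariant set from its closeness to a rational point follows
Furstenberg's argument on the circle \cite{fu}.
Brun's sieve was applied along unipotent groups by Salehi Golsefidy and Sarnak \cite[\S2]{ss}.
Writing an element of a torus as a commutator with a Coxeter element is the device behind Got\^o's theorem \cite{go}.

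\section{Initial set-up}\label{sec:notation}

The letter $p$ is reserved for primes. Put $D=\dim\G\ge3$ and $f=f_1\cdots f_t$.
Since $\G$ is irreducible, $f$ does not vanish identically on $\G$. If $f$ is constant, we read $\deg f$ as $1$.
For an admissible $n$, let
$$
S=\{z\in\G(\Q):\den(z)=n\}\quad\hbox{and}\quad S_\nu=\{z\in S: z\hbox{ is $\nu$-prime}\}.
$$
The group $\G$ lies in ${\rm SL}_N$. Hence $\den(z)=\prod_p\|z\|_p$, where $\|\cdot\|_p$ is the maximum norm,
and $S$ is invariant under multiplication by $\G(\Z)$ on either side.

We write $\|\cdot\|$ for the Euclidean operator norm and define the \emph{height} of $g\in\G(\Q)$ by
$$
h(g)=\den(g)\den(g^{-1})\,\|g\|\,\|g^{-1}\|.
$$
Each of the four factors is at least $1$, and $h(gg')\le h(g)h(g')$.

We use the following facts about Chevalley groups, for which see \cite{st}.
Fix a split maximal torus ${\rm T}$, with irreducible root system $\Phi$ and Weyl group $W$.
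Fix also a set of simple roots and a Chevalley basis of the Lie algebra $\mathfrak g$, with root vectors $X_\beta$.
The \emph{root elements} $u_\beta(s)=\exp(sX_\beta)$ satisfy the Chevalley commutator formula,
whose coefficients are integers. The element
\begin{equation}\label{eq:refl}
\dot s_\beta=u_{-\beta}(-1)\,u_\beta(1)\,u_{-\beta}(-1)
\end{equation}
represents the reflection $s_\beta$ and conjugates $u_{\beta'}(s)$ to $u_{s_\beta\beta'}(\pm s)$.
Since $\G$ is simply connected, the simple coroots form a basis of the cocharacters of ${\rm T}$.
Each $\beta^\vee(s)$ is a product of six root elements with parameters among $\pm1,\pm s^{\pm1}$.
In particular, every real point of the open Bruhat cell is a product of at most
$|\Phi|+6\dim{\rm T}\le3D$ root elements.

For a coweight $\xi$, viewed in the Lie algebra of ${\rm T}(\R)$, we put $p^\xi=\exp(\xi\log p)$.
This lies in ${\rm T}(\Q)$ when $\xi$ is in the coroot lattice.
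Fix a lattice in $\Q^N$ that is stable under all $X_\beta^i/i!$, and let $K_p$ be the stabiliser of its
$p$-adic completion in $\G(\Q_p)$. The group $K_p$ is compact and open, contains every $u_\beta(\Z_p)$,
and equals $\G(\Z_p)$ for almost all $p$. The Cartan decomposition \cite[Th.~21]{st} states that
\begin{equation}\label{eq:cartan}
\G(\Q_p)=\bigcup_\mu K_p\,p^\mu K_p,
\end{equation}
where $\mu$ runs over the coroot lattice. Each double coset depends only on the $W$-orbit of $\mu$.
By strong approximation \cite[Th.~7.12]{pr}, the group $\G(\Q)\cap\prod_pK_p$ is dense in $\prod_pK_p$.

Implied constants, and the meaning of ``$n$ is large'', may depend on $\G\subset{\rm GL}_N$, $f$, the metric,
a bounded set containing $x$, and the fixed parameters $\eta$ and $k$ introduced below. They depend on nothing else.

\subsection*{Outline of the proof}
The basic mechanism is visible in the identity
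$$
\begin{pmatrix}1&M\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-\delta&1\end{pmatrix}
\begin{pmatrix}1&-M\\0&1\end{pmatrix}
=\begin{pmatrix}1-M\delta&M^2\delta\\-\delta&1+M\delta\end{pmatrix}.
$$
Let $\delta>0$ be a small rational number and $M$ an integer near $\sqrt{s/\delta}$. The right side
is then close to $\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$,
and conjugation has not changed the denominator. A long interval of integers $M$ will do,
so there is room to sieve.

Section \ref{sec:sieve} contains the sieve. In Section \ref{sec:start} we write down a point of $S$
that is a short product of root elements with parameters $1/m_i$.
In Section \ref{sec:shear} we generalise the identity above. It carries a point of $S$ that is very close to a
rational point of small height along any short path of unipotent segments.
In Section \ref{sec:end} we obtain such a rational point by dropping the factors with large $m_i$,
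and we follow a path from there to $x$.

\section{Sieving estimates}\label{sec:sieve}

We use the fundamental lemma in the following form \cite[Th.~6.9]{fi}.
Let $\mathcal A$ be a finite sequence of integers and $\mathcal P$ a set of primes less than $y$.
For square-free $q$ composed of primes in $\mathcal P$, write the number of terms divisible by $q$ as
$\rho(q)|\mathcal A|+r_q$, where $\rho$ is multiplicative and $0\le\rho(p)<1$. Suppose that, for some $C>1$,
\begin{equation}\label{eq:dim}
\prod_{p\in\mathcal P,\ p\ge y'}(1-\rho(p))^{-1}\le C\Big(\frac{\log y}{\log y'}\Big)^\kappa
\qquad(2\le y'<y).
\end{equation}
Then for $s\ge9\kappa+1$ the number of terms with no prime factor in $\mathcal P$ is at least
\begin{equation}\label{eq:fund}
(1-e^{9\kappa-s}C^{10})\,|\mathcal A|\prod_{p\in\mathcal P}(1-\rho(p))-\sum_{q<y^s}|r_q|.
\end{equation}

Fix $\eta\in(0,1]$, and set
$$
\kappa=DN\deg f\quad\hbox{and}\quad R=\lceil7\kappa^2/\eta\rceil.
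$$

\begin{lem}\label{l:sieve}
Let $n$ be large. Let $z(j)$ be a matrix of polynomials of total degree at most $DN$ in $l\le D$ variables,
with coefficients in $n^{-1}\Z$. Suppose that the ideal of $\Z[1/n]$ generated by the values $f(z(j))$, $j\in\Z^l$,
contains a $\nu$-prime element. Consider a cube in $\R^l$ of side at least $n^\eta$ at whose integer points $\|z(j)\|\le n$.
Then $f(z(j))$ is $(\nu+R)$-prime for one of these points.
\end{lem}

\begin{proof}
Write $n^{\deg f}f(z(j))=cP(j)$, where $c\in\N$ and $P\in\Z[j]$ is primitive, of degree at most $\kappa$.
In $\Z[1/n]$ the number $c$ divides every element of the ideal, so it is $\nu$-prime.
It remains to find a point of the cube at which $P$ is nonzero and has at most $R$ prime factors.

Let $\rho(q)$ be the proportion of zeros of $P$ in $(\Z/q\Z)^l$. This function is multiplicative, and $\rho(p)\le\kappa/p$
because $P$ is a nonzero polynomial modulo $p$. Put $y=n^{\eta/(12\kappa)}$.
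By Mertens' theorem, there is $p_0>\kappa$, depending only on $\kappa$, such that \eqref{eq:dim} holds with $C^{10}=2$
for $\mathcal P=\{p:p_0<p<y\}$.

We first deal with the primes $p\le p_0$. By Newton's interpolation formula, the coefficients of $\kappa!\,P$
are integral combinations of values of $P$ on $\Z^l$. The greatest common divisor of these values therefore divides $\kappa!$.
The Chinese remainder theorem now gives a residue class modulo $\kappa!\prod_{p\le p_0}p$
on which $P(j)\ne0$ and the part of $P(j)$ composed of primes $p\le p_0$ divides $\kappa!$.
In this class, the cube contains a grid of $J^l$ points with $J\gg y^{12\kappa}$.

Let $\mathcal A$ consist of the values of $P$ on the grid. For square-free $q<y^{10\kappa}$ composed of primes in $\mathcal P$,
the number of terms divisible by $q$ is $\rho(q)q^l(J/q+O(1))^l$. Thus
$$
r_q\ll q\rho(q)J^{l-1}\le J^{l-1}\prod_{p|q}\kappa\ll q^{1/10}J^{l-1}.
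$$
With $s=10\kappa$, the first term of \eqref{eq:fund} is $\gg J^l(\log y)^{-\kappa}$ and the second is
$O(y^{11\kappa}J^{l-1})$. Hence some term $P(j)$ has no prime factor in $\mathcal P$.
It has at most $\kappa^2$ prime factors $p\le p_0$. Since $|P(j)|\le n^{3\deg f}$, it has at most
$36\kappa\deg f/\eta\le6\kappa^2/\eta$ prime factors $p\ge y$.
\end{proof}

\section{Starting points}\label{sec:start}

Here we realise every admissible denominator by a word of bounded length. Put $L=D|W|$.

\begin{prop}\label{p:start}
There is a finite set $F\subset\G(\Q)$ such that, for every admissible $n$, the set $S$ contains a point
\begin{equation}\label{eq:b}
b=\lambda\,u_{\beta_1}(1/m_1)\cdots u_{\beta_l}(1/m_l)\,\lambda'
\end{equation}
with $\lambda,\lambda'\in F$, $l\le L$, $\beta_i\in\Phi$ and $m_i\in\N$.
\end{prop}

\begin{proof}
For each $w\in W$, fix a reduced expression, which has fewer than $D$ letters.
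Let $\dot w$ be the product of the elements $\dot s_\beta$ along this expression,
and $u_w$ the corresponding product of the elements $u_\beta(1)$.
Let $V$ be the group generated by the $u_\beta(\Z)$ with $\beta<0$. We first show that
\begin{equation}\label{eq:bruhat}
u_w\in V\dot wV.
\end{equation}
We argue by induction along the expression. Let $v$ be an initial segment and $s_\beta$ the next letter.
Then $v\beta>0$, so $\dot v\,u_{-\beta}(\Z)\subset V\dot v$.
Let $V_\beta$ be defined like $V$, but with the root $-\beta$ omitted. By the commutator formula,
$V_\beta$ is normalised by $u_{\pm\beta}(\Z)$, and $V=u_{-\beta}(\Z)V_\beta$. The induction step now follows from \eqref{eq:refl}:
$$
V\dot vVu_\beta(1)=V\dot v\,u_\beta(1)V_\beta
=V\dot v\,u_{-\beta}(1)\dot s_\beta u_{-\beta}(1)V_\beta\subset V\dot v\dot s_\beta V.
$$

Next, every $\mu$ in the coroot lattice is $W$-conjugate to $w\xi-\xi$ for some $w\in W$ and some dominant coweight $\xi$.
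To see this, let $c=s_1s_2\cdots$ be the product of all the simple reflections, and let $\sigma_i^\vee$ and $\omega_i^\vee$
be the simple coroots and the fundamental coweights. The vectors
$$
\omega_i^\vee-c\,\omega_i^\vee=s_1\cdots s_{i-1}\sigma_i^\vee\in\sigma_i^\vee+\sum_{j<i}\Z\sigma_j^\vee
$$
form a basis of the coroot lattice, so $\mu=c\xi'-\xi'$ for a coweight $\xi'$.
Choose $v\in W$ such that $\xi=v\xi'$ is dominant. Then $v\mu=w\xi-\xi$ with $w=vcv^{-1}$.

Now take any $a\in S$. By \eqref{eq:cartan} and the last paragraph, $a\in K_p\,p^{\mu_p}K_p$ with
$\mu_p=w_p\xi_p-\xi_p$, where $\xi_p$ is dominant and is zero for almost all $p$. For $w\in W$, put
$$
\tau_w=\prod_{p:\,w_p=w}p^{-\xi_p}\quad\hbox{and}\quad b_w=\tau_wu_w\tau_w^{-1}.
$$
For $\beta>0$, conjugation by $\tau_w$ sends $u_\beta(s)$ to $u_\beta(s/m)$ and $u_{-\beta}(s)$ to $u_{-\beta}(ms)$,
where $m=\beta(\tau_w)^{-1}\in\N$. So $b_w$ is a product of fewer than $D$ factors $u_\beta(1/m)$,
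and $\tau_wV\tau_w^{-1}\subset V$. By \eqref{eq:bruhat},
$$
b_w\in V\tau_w\dot w\tau_w^{-1}V=V\Big(\prod_{p:\,w_p=w}p^{\mu_p}\Big)\dot wV.
$$
Thus $b_w\in K_paK_p$ if $w=w_p$, and $b_w\in K_p$ otherwise.
The product $b'=\prod_wb_w$, taken in any order, therefore satisfies $a\in K_pb'K_p$ for every $p$.

Finally, $K'=\prod_p(K_p\cap\G(\Z_p))$ is open and of finite index in $K=\prod_pK_p$.
Strong approximation gives a finite set $F\subset\G(\Q)$ with $K=K'F=FK'$.
Then $a\in K'\lambda b'\lambda'K'$ for some $\lambda,\lambda'\in F$.
The point $b=\lambda b'\lambda'$ has $\|b\|_p=\|a\|_p$ for every $p$, so $\den(b)=n$.
\end{proof}

\section{Shearing estimates}\label{sec:shear}

Let $\theta$ be the highest root, and let $\langle\cdot,\cdot\rangle$ be the multiple of the Killing form with
$\langle X_\theta,X_{-\theta}\rangle=-1$. The operator $\frac12({\rm ad}\,X_\theta)^2$ sends $X_{-\theta}$ to $-X_\theta$
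and kills the other vectors of the Chevalley basis. It is therefore the map $X\mapsto\langle X,X_\theta\rangle X_\theta$.

Let $\mathcal C$ be the set of nonzero rational multiples $Y$ of the vectors $\Ad(g)X_\theta$, $g\in\G(\Q)$,
for which $\exp(sY)\in\Mat_N(\Z[s])$. Each $\Ad(g)X_\theta$ is nilpotent, so it has such a multiple.
By invariance and homogeneity, for $Y\in\mathcal C$ and $X\in\mathfrak g(\R)$,
\begin{equation}\label{eq:ad}
\Ad(\exp sY)X=X+s[Y,X]+s^2\langle X,Y\rangle Y.
\end{equation}
The span of $\mathcal C$ is a nonzero ideal, and $\mathfrak g$ is simple.
We may therefore fix a basis $Y_1,\ldots,Y_D\in\mathcal C$ of $\mathfrak g$. Put
$$
\gamma(j)=\exp(j_1Y_1)\cdots\exp(j_DY_D).
$$
By the inverse function theorem, $\gamma(\R^D)$ contains an open neighbourhood $\mathcal O$ of the identity in $\G(\R)$.
It follows that $\gamma(\Z^D)\subset\G(\Z)$ is Zariski dense in $\G$.

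\begin{lem}\label{l:words}
For every bounded set $\mathcal B\subset\G(\R)$ there is a finite set $\mathcal Y=-\mathcal Y\subset\mathcal C$,
containing $Y_1,\ldots,Y_D$, such that
\begin{enumerate}
\item[(i)] each point of $\mathcal B$ is a product of at most $3D^2+D$ factors $\exp(sY)$ with $Y\in\mathcal Y$ and $s=O(1)$;
\item[(ii)] some $Y_*\in\mathcal C$ satisfies $\langle Y_*,Y\rangle\ne0$ for all $Y\in\mathcal Y$.
\end{enumerate}
\end{lem}

\begin{proof}
A real root element can be conjugated into $\mathcal O$ by ${\rm T}(\Q)$, so it is a product of $D$ factors
$\exp(sY)$ with $Y\in\mathcal C$ and $s\in\R$. A real point $x_0$ of the open Bruhat cell is thus a product of at most $3D^2$ such factors.
These points are dense, so the open sets $x_0\mathcal O$ cover $\G(\R)$, and finitely many of them cover $\mathcal B$.
We may take $\mathcal O\subset\gamma([-1,1]^D)$, and (i) follows.
For (ii), none of the functions $g\mapsto\langle\Ad(g)X_\theta,Y\rangle$ with $Y\in\mathcal Y$ vanishes identically on $\G$,
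because $\mathcal C$ spans $\mathfrak g$. Their product is then nonzero at some rational point.
\end{proof}

Fix $\mathcal B$, and call the elements of $\mathcal Y\cup\{\pm Y_*\}$ \emph{directions}.
For the rest of this section $n$ is large and
\begin{equation}\label{eq:H}
n^\eta\le H\le n^{1/(2N)}.
\end{equation}
The next lemma is the main step.

\begin{lem}\label{l:shear}
Let $Y$ be a direction, and let $g\in\G(\Q)$ have height at most $H$. Suppose that $z=g\exp(X)\in S_\nu$, where $X\in\mathfrak g(\R)$,
$$
0<\|X\|\le H^{-10}\quad\hbox{and}\quad\langle X,Y\rangle\ge\|X\|/H.
$$
Then for every $s\in[0,H]$ the set $S_{\nu+R}$ contains a point of the form
\begin{equation}\label{eq:near}
g\exp(sY)\big(I+O(H^5\|X\|^{1/2})\big).
\end{equation}
\end{lem}

\begin{proof}
Put $\delta=\|X\|$, $q=\den(g)\den(g^{-1})\le H$ and $u(j)=\exp(qjY)$.
Since $u(j)\equiv I$ modulo $q$, both $u(j)$ and $gu(j)g^{-1}$ lie in $\Mat_N(\Z[j])$. Hence
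$$
z(j):=\big(gu(j)g^{-1}\big)\,z\,u(-j)=g\exp\big(\Ad(u(j))X\big)
$$
belongs to $S$ for all $j\in\Z$. It is a polynomial in $j$ of degree less than $2N$ with coefficients in $n^{-1}\Z$, and $z(0)=z$.

Let $M_0=(s/\langle X,Y\rangle)^{1/2}\le H\delta^{-1/2}$, and let $j\in[M_0/q,\,M_0/q+H]$.
Then $M=qj$ satisfies $0\le M-M_0\le H^2\le\delta^{-1/2}$. By \eqref{eq:ad}, we have $\Ad(u(j))X=sY+E$ with
$$
E=X+M[Y,X]+(M^2-M_0^2)\langle X,Y\rangle Y=O(H^3\delta^{1/2}).
$$
The function $\phi(\tau)=\exp(-\tau sY)\exp(\tau(sY+E))$ solves
$$
\phi'(\tau)=\big(\Ad(\exp(-\tau sY))E\big)\,\phi(\tau),\qquad\phi(0)=I.
$$
By \eqref{eq:ad} again, the coefficient is $O(H^5\delta^{1/2})$ for $\tau\in[0,1]$.
Since $H^5\delta^{1/2}\le1$, Gronwall's inequality gives $\phi(1)=I+O(H^5\delta^{1/2})$.

So $z(j)$ has the form \eqref{eq:near} throughout an interval of length $H\ge n^\eta$.
On this interval $\|z(j)\|\ll H^N\le n^{1/2}$. As $f(z(0))$ is $\nu$-prime,
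Lemma \ref{l:sieve} provides an integer $j$ in the interval with $z(j)\in S_{\nu+R}$.
\end{proof}

Iterating the lemma, we can follow a path.

\begin{prop}\label{p:path}
Let $Z_1,\ldots,Z_k$ be directions with $\langle Z_i,Z_{i+1}\rangle\ne0$ for $i<k$.
Let $s_1=1$, and let $s_2,\ldots,s_k$ be rational numbers with $|s_i|\le H-1$.
Suppose that $g_0\in\G(\Q)$ and all the points $g_i=g_{i-1}\exp(s_iZ_i)$ have height at most $H$.
Suppose also that $g_0\exp(X)\in S_\nu$, where $X\in\mathfrak g(\R)$,
$$
0<\|X\|\le H^{-5^{k+3}}\quad\hbox{and}\quad\langle X,Z_1\rangle\ge\|X\|/H.
$$
Then $\|g_k^{-1}z-I\|\le1/H$ for some $z\in S_{\nu+kR}$.
\end{prop}

\begin{proof}
Put $\delta_i=H^{-5^{k+3-i}}$, so that $\delta_{i+1}=\delta_i^{1/5}$ and $\delta_i\le H^{-125}$ for $i\le k$.
Say that $g\in\G(\R)$ is \emph{reached at stage $i$} if $\|g^{-1}z-I\|\le\delta_i$ for some $z\in S_{\nu+iR}$.
We show by induction that $g_i\exp(sZ_i)$ is reached at stage $i$ whenever $|s|\le1$.
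The case $i=k$, $s=0$ gives the proposition.

For $i=1$, apply Lemma \ref{l:shear} to $g_0$ and $Z_1$ with parameters in $[0,2]$.
Now assume the claim for some $i<k$, and let $Y$ be either of $\pm Z_{i+1}$.
Choose $\epsilon=\pm\delta_i^{1/2}$ with $\epsilon\langle Z_i,Y\rangle>0$.
Since $g_i\exp(\epsilon Z_i)$ is reached at stage $i$, the set $S_{\nu+iR}$ contains a point $g_i\exp(X')$ with
$X'=\epsilon Z_i+O(\epsilon^2)$. There are only finitely many directions,
so both $\|X'\|$ and $\langle X',Y\rangle$ are comparable to $\delta_i^{1/2}$.
Lemma \ref{l:shear} applies, and its error term $O(H^5\delta_i^{1/4})$ is at most $\delta_{i+1}$.
Using both choices of $Y$, we see that $g_i\exp(sZ_{i+1})$ is reached at stage $i+1$ for all $|s|\le H$.
This includes the claim for $i+1$.
\end{proof}

\section{Completion of the proof}\label{sec:end}

We begin with the constant that controls the fixed divisors of $f$.
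Let $\mathbf v(g)$ be the vector of all monomials of degree at most $\deg f$ in the entries of $g$.
Let $\Lambda$ be the additive group generated by the integral vectors $\mathbf v(\gamma(j))$, $j\in\Z^D$,
and let $\Delta$ be its index in the group of integral vectors of $\Q\Lambda$.
Since $\gamma(\Z^D)$ is Zariski dense, $\Q\Lambda$ contains $\mathbf v(\G(\Q))$. Therefore
\begin{equation}\label{eq:span}
\Delta\,\mathbf v(g)\in\Z[1/n]\,\Lambda\quad\hbox{for all }g\in\G(\Z[1/n]).
\end{equation}
Fix $\gamma_0\in\gamma(\Z^D)$ with $f(\gamma_0)\ne0$, and let $\nu_0$ be the number of prime factors of the integer $\Delta f(\gamma_0)$,
counted with multiplicity. By Newton's formula, both $\Delta$ and $\gamma_0$ can be found from the points $j\in\{0,\ldots,\kappa\}^D$.

Theorem \ref{thm:main} is contained in the following statement.

\begin{thm}\label{thm:explicit}
Let $L=D|W|$, $k=8D^2$ and $A=N^2(L+k)5^{k+5}$. Then Theorem \ref{thm:main} holds with
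$$
\alpha=\tfrac12A^{-L-1}\quad\hbox{and}\quad r=\nu_0+7(k+1)(DN\deg f)^2A^{L+1}.
$$
\end{thm}

\begin{proof}
Take $\eta=A^{-L-1}$, so that $\alpha=\eta/2$ and $r=\nu_0+(k+1)R$.
Let $x$ lie in a fixed bounded set, let $n$ be large and admissible, and let $b\in S$ be the point \eqref{eq:b}.

We first find a point of small height near $b$. One of the $L+1$ disjoint intervals
$$
\big(n^{A^{-i}},\,n^{A^{1-i}}\big],\qquad1\le i\le L+1,
$$
contains none of $m_1,\ldots,m_l$. Write it as $(Q,Q^A]$, and put $H=Q^{4N(L+k)}$. Then
\begin{equation}\label{eq:scales}
n^\eta\le Q\le H\quad\hbox{and}\quad H^{N5^{k+4}}\le Q^A\le n,
\end{equation}
so \eqref{eq:H} holds. Let $b_0$ be obtained from \eqref{eq:b} by deleting the factors with $m_i>Q^A$.
All factors in \eqref{eq:b} are bounded, so $b_0=O(1)$ and $b_0^{-1}b=I+O(Q^{-A})$.
In particular, $b_0^{-1}x$ lies in a fixed bounded set $\mathcal B$, which we use in Section \ref{sec:shear}.

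All heights below are estimated in the same way. Let $Y$ be a root vector $X_\beta$ or a direction, and let $s$ be a rational number
whose absolute value and denominator are $O(Q)$. Then $\exp(sY)$ has height $O(Q^{4(N-1)})$, and so does each element of $F$.
For large $n$, a product of at most $L+k$ such elements therefore has height at most $H$.
This gives $\den(b_0)\le H<n$, so $b_0\ne b$. Hence
$$
b=b_0\exp(X_0)\quad\hbox{with}\quad X_0\in\mathfrak g(\R),\quad 0<\|X_0\|\ll Q^{-A}.
$$

Next we make the starting point almost prime. The value $f(bg)$ is a linear function of $\mathbf v(g)$.
Applying \eqref{eq:span} to $g=b^{-1}\gamma_0$, we see that $\Delta f(\gamma_0)$ lies in the ideal of $\Z[1/n]$
generated by the values $f(b\gamma(j))$. By Lemma \ref{l:sieve}, there is an integer point $j\in[0,Q]^D$ with
$b\gamma(j)\in S_{\nu_0+R}$. We have
$$
b\gamma(j)=g_0\exp(X),\quad\hbox{where}\quad g_0=b_0\gamma(j)\quad\hbox{and}\quad X=\Ad(\gamma(j)^{-1})X_0.
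$$
By \eqref{eq:scales}, $0<\|X\|\le H\|X_0\|\le H^{-5^{k+3}}$. Since the form $\langle\cdot,\cdot\rangle$ is nondegenerate,
some $Z\in\{\pm Y_1,\ldots,\pm Y_D\}$ satisfies $\langle X,Z\rangle\gg\|X\|$, and hence $\langle X,Z\rangle\ge\|X\|/H$.

It remains to choose a path from $g_0$ towards $x$. Write $b_0^{-1}x$ as in Lemma \ref{l:words}(i), and round each parameter
to a multiple of $1/\lceil Q\rceil$. The resulting product $x'$ satisfies $b_0x'=x+O(1/Q)$. Now
$$
b_0x'=g_0\cdot\exp(Z)\exp(-Z)\cdot\gamma(j)^{-1}\cdot x'.
$$
After $g_0$, the right side has at most $3D^2+2D+2\le4D^2$ factors $\exp(sY)$ with $Y\in\mathcal Y$.
Insert the trivial factor $\exp(0\cdot Y_*)$ between each two consecutive ones.
This gives a path of at most $k$ steps that begins with $\exp(Z)$.
Consecutive directions are not orthogonal, by Lemma \ref{l:words}(ii).
Every parameter has absolute value and denominator $O(Q)$.
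Every vertex is a product of at most $L+2+D+4D^2\le L+k$ elements of the kind considered above, so its height is at most $H$.

Proposition \ref{p:path} now yields $z\in S_r$ with
$$
z=b_0x'\big(I+O(1/H)\big)=x+O(1/Q).
$$
On bounded subsets of $\G(\R)$, the metric $d$ is comparable to the distance given by the norm.
Thus $d(x,z)\ll n^{-\eta}$, and $d(x,z)\le n^{-\alpha}$ for large $n$.
Every lower bound imposed on $n$ depends on $x$ only through the bounded set fixed at the start.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cou} L. Clozel, H. Oh and E. Ullmo, \emph{Hecke operators and equidistribution of Hecke points},
Invent. Math. 144 (2001), 327--351.

\bibitem{dm} S. G. Dani and G. A. Margulis, \emph{Values of quadratic forms at integral points: an elementary approach},
Enseign. Math. 36 (1990), 143--174.

\bibitem{eo} A. Eskin and H. Oh, \emph{Ergodic theoretic proof of equidistribution of Hecke points},
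Ergodic Theory Dynam. Systems 26 (2006), 163--167.

\bibitem{fi} J. Friedlander and H. Iwaniec, \emph{Opera de Cribro},
Amer. Math. Soc. Colloq. Publ. 57, 2010.

\bibitem{fu} H. Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation},
Math. Systems Theory 1 (1967), 1--49.

\bibitem{gao} S. Gao, \emph{Arithmetic matrix approximation and rank-constrained lifts}, arXiv:2612.36054 (2026).

\bibitem{ggn} A. Ghosh, A. Gorodnik and A. Nevo, \emph{Diophantine approximation and automorphic spectrum},
Int. Math. Res. Not. (2013), 5002--5058.

\bibitem{gk} A. Gorodnik and S. Kadyrov, \emph{Diophantine approximation with restricted numerators and denominators
on semisimple groups}, J. Th\'eor. Nombres Bordeaux 29 (2017), 1--28; arXiv:1205.0416.

\bibitem{go} M. Got\^o, \emph{A theorem on compact semi-simple groups}, J. Math. Soc. Japan 1 (1949), 270--272.

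\bibitem{ns} A. Nevo and P. Sarnak, \emph{Prime and almost prime integral points on principal homogeneous spaces},
Acta Math. 205 (2010), 361--402.

\bibitem{pr} V. Platonov and A. Rapinchuk, \emph{Algebraic Groups and Number Theory}, Academic Press, 1994.

\bibitem{ss} A. Salehi Golsefidy and P. Sarnak, \emph{The affine sieve}, J. Amer. Math. Soc. 26 (2013), 1085--1105.

\bibitem{st} R. Steinberg, \emph{Lectures on Chevalley Groups}, Yale University, 1968.

\bibitem{ti} R. Tijdeman, \emph{Approximation of real matrices by integral matrices}, J. Number Theory 24 (1986), 65--69.

\end{thebibliography}

\end{document}
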